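\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\vt}{\vartheta}
\newcommand{\sT}{\mathscr T}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fI}{\mathfrak I}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\sin}{s_{\rm in}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

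\begin{document}

\title[Collision of bubbles for the half-wave equation]{Total collision of arbitrarily many bubbles for the $L^2$-critical half-wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how much mass a solution of the $L^2$-critical half-wave equation on the line can concentrate at a single point. For every $K\ge2$ we construct a solution that blows up at $t=0$ and concentrates exactly $K$ times the ground state mass at the origin. It consists of $K$ bubbles of width $t^2$, whose centers are asymptotic to a fixed multiple of $|t|^{3/2}$ times the zeros of the $K$-th Hermite polynomial. Earlier constructions give one bubble at each singular point. The proof builds on the multi-bubble scheme of Cao, Su and Zhang. The interaction of the algebraic tails, an error term in that scheme, here drives the motion: the centers follow a collision orbit of the attractive Calogero--Moser system. No symmetry is imposed on the solution.
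\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
This paper is about finite time singularities of the focusing half-wave equation
\begin{equation}\label{eq}
 i\partial_tu=Du-|u|^2u,\qquad (t,x)\in I\times\R,\qquad D=(-\partial_x^2)^{1/2}.
\end{equation}
The scaling $u\mapsto\la^{1/2}u(\la t,\la x)$ preserves the equation and the $L^2$ norm. The equation is a standard model of a critical flow with nonlocal dispersion; see \cite{KLR} for its physical background. It has neither Galilean nor pseudo-conformal invariance, and its ground state $Q$ decays only like $x^{-2}$.

For the $L^2$-critical nonlinear Schr\"odinger equation (NLS), the mass quantization conjecture of Merle and Rapha\"el \cite{MR05} predicts that the singular part of $|u|^2$ at the blow-up time is a finite sum of Dirac masses, each of weight at least the ground state mass. Two existence questions go with this picture: where can the Dirac masses sit, and how heavy can they be? For \eqref{eq} the first was answered by Cao, Su and Zhang \cite{CSZ}. Any finite set can occur, with weight $\|Q\|_{L^2}^2$ at each point. The second has remained open. To our knowledge, no solution of \eqref{eq} was known to concentrate more than one bubble at a point.

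There are two obstructions. First, the bubbles of \cite{KLR,CSZ} have width $t^2$ and travel only a distance $O(|t|^3)$. To meet at $t=0$ without overlapping earlier, they must be moved much faster, and the only available force comes from their tails. Second, bubbles that interact so strongly exchange mass, unless their phases stay locked. For the two-dimensional NLS, Martel and Rapha\"el \cite{MR18} placed the bubbles at the vertices of a regular polygon, so that symmetry locks the phases. On the line this device is limited to two bubbles.

We overcome both obstructions and show that every integer multiple of $\|Q\|_{L^2}^2$ occurs as the weight of a single Dirac mass.

\subsection{Existing results}
We use the following Cauchy theory from \cite{KLR}; see also \cite{GG}. Equation \eqref{eq} is locally well-posed in $H^k(\R)$ for $k\ge\frac12$. An $H^k$ solution can be continued as long as its $H^{1/2}$ norm stays bounded. The mass and the energy
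\[
 M(u)=\int|u|^2,\qquad E(u)=\frac12\int|D^{1/2}u|^2-\frac14\int|u|^4
\]
are conserved. The ground state is the positive even optimizer of the associated Gagliardo--Nirenberg inequality, normalized by $DQ+Q=Q^3$. It is unique and nondegenerate by Frank and Lenzmann \cite{FL}. Solutions with $M(u)<M(Q)$ are global.

Krieger, Lenzmann and Rapha\"el \cite{KLR} constructed blow-up solutions of mass $M(Q)$, and \cite{CSZ} glued such solutions at distinct points. For mass slightly above $M(Q)$, Kim, Kwon and Park \cite{KKP1} constructed solutions of Bourgain--Wang type. In the same range of masses, Park \cite{P} proved blow-up for even data of negative energy, and \cite{KKP2} gave a log-log upper bound on the rate. For the growth of Sobolev norms of global solutions, see \cite{GLPR,C}.

For the critical NLS, multi-point blow-up goes back to Merle \cite{M90}, and colliding bubbles to \cite{MR18}. For the critical equation with dispersion $D^\alpha$, $1<\alpha<2$, Zhao \cite{Z} recently constructed two symmetric bubbles whose interaction sets the blow-up rate. They converge to distinct points, and the case of three or more is left open there because of the lack of symmetry. Multi-solitons with inverse square interaction were constructed for generalized Benjamin--Ono equations by Lan and Wang \cite{LW}.

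\subsection{Main result}
Let $G$ be the odd solution of $(D+1-Q^2)G=-Q'$, and set
\begin{equation}\label{const}
 e_2=-\int Q'G>0,\qquad \kappa=\frac1\pi\Big(\int Q\Big)^2,\qquad c_*=\Big(\frac{4\kappa}{9e_2}\Big)^{1/4}.
\end{equation}

\begin{theorem}[Colliding bubbles]\label{main}
Let $K\ge2$, and let $h_1<\dots<h_K$ be the zeros of the Hermite polynomial $e^{x^2}\frac{d^K}{dx^K}e^{-x^2}$. There exist $t_0<0$, $C>0$, a solution $u\in C([t_0,0);H^{1/2}(\R))$ of \eqref{eq}, and a continuous function $\gamma$ with $|t|\gamma(t)\to1$ as $t\to0^-$, such that
\[
 R(t,x)=u(t,x)-\frac{e^{i\gamma(t)}}{|t|}\sum_{j=1}^KQ\Big(\frac{x-c_*h_j|t|^{3/2}}{t^2}\Big)
\]
satisfies
\begin{equation}\label{mainest}
 \|R(t)\|_{L^2}+|t|\,\|D^{1/2}R(t)\|_{L^2}\le C|t|^{1/4},\qquad t\in[t_0,0).
\end{equation}
\end{theorem}

\begin{corollary}[Mass quantization with multiplicity]\label{cor}
This solution has mass $KM(Q)$ and blows up at $t=0$. As $t\to0^-$,
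\[
 |u(t)|^2\rightharpoonup K\|Q\|_{L^2}^2\,\delta_{x=0},\qquad t^2\|D^{1/2}u(t)\|_{L^2}^2\to K\|D^{1/2}Q\|_{L^2}^2 .
\]
\end{corollary}

\begin{remark}
By scaling and translation, the collision can be placed at any point, with width $\omega t^2$ for any $\omega>0$. We do not address uniqueness, or simultaneous collisions at several points.
\end{remark}

From \cite{CSZ}, which in turn extends \cite{KLR}, we take the overall scheme: a geometrical decomposition around a sum of modulated bubbles, a generalized energy with a localized term that has to be commuted with $D$, and backward integration from times approaching the singularity. The use of an approximation of very high order, to absorb a loss $C/s$ in the energy estimate, comes from \cite{KMR,GLPR}. The topological choice of data follows \cite{CMM}. We comment on the two new points.

\smallskip\noindent
{\bf $(i)$ Colliding bubbles versus bubbles at distinct points.}
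In \cite{CSZ} the interaction limits the accuracy of the profile. Here we expand it to all orders, in an algebra of functions closed under asymptotic partial fractions. To leading order the rescaled centers $Z_j$ and velocities $v_j$ are governed by the attractive Calogero--Moser Hamiltonian
\begin{equation}\label{CM}
 \cH(v,Z)=\frac{e_2}2|v|^2-\kappa\sum_{j<k}\frac1{(Z_j-Z_k)^2}.
\end{equation}
Each of its two parts contributes an energy of size $1/|t|$, whereas the rate of concentration is set by an energy of size one. The key fact, proved in Lemma \ref{lead}, is that the two parts enter both the mass and the energy only through $\cH$, which vanishes on the collision orbit. The terms of the next order need not be computed, since they only change the value of the energy of the solution.

\smallskip\noindent
{\bf $(ii)$ Many bubbles versus symmetric pairs.}
The exchange of mass, which \cite{CSZ} bounds through a localized mass, is now part of the dynamics. In the rescaled time $s$ it yields a fourth order equation for the relative phases, with characteristic roots of size $s^{-1/4}$. Some of these are real, and some are imaginary to leading order. We construct an approximately invariant manifold on which the phases are locked. The transverse modes can be separated because a certain matrix built from the Hermite zeros has simple spectrum.

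\smallskip\noindent
{\bf Organization of the paper.}
Section \ref{S2} contains the profiles, the geometrical decomposition and the modulation equations. Section \ref{S3} studies the finite dimensional system for the parameters. The bootstrap estimates are stated in Section \ref{S4} and proved in Sections \ref{S5} and \ref{S6}. Theorem \ref{main} is proved in Section \ref{S7}. The appendices collect facts on algebraic tails, on the linearized operators and on Hermite zeros.

\smallskip\noindent
{\bf Notations.}
We write $\ip fg=\operatorname{Re}\int f\bar g$, $\|f\|_{H^{1/2}}^2=\ip{(D+1)f}f$ and $\La=\frac12+y\partial_y$. We set $\cJ=E+\frac12M$, so that $\cJ'(w)=Dw+w-|w|^2w$, and $L=\cJ''(Q)$. The space $\sT$ and the tail coefficients $c_k(f)$ are defined in Appendix \ref{AA}. The functions $S,\rho$, the number $e_1>0$ and the space $\cN$ are defined in Appendix \ref{AB}. Finally, $\R^K_0$ is the space of vectors in $\R^K$ with sum zero.

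\section{Geometrical decomposition and modulation equations}\label{S2}

We describe all bubbles in one frame. If $u=\la^{-1/2}e^{i\gamma}w(s,x/\la)$ and $dt=\la\,ds$, then \eqref{eq} reads
\begin{equation}\label{weq}
 w_s=-i\cJ'(w)+\frac{\la_s}\la\La w-i(\gamma_s-1)w .
\end{equation}

\subsection{Approximate blow-up profiles}
The parameters of the profile are
\[
 p=(b,\sigma,v,\theta^{(0)},\dots,\theta^{(3)},Z)\in\R\times\R\times\R^K\times(\R^K_0)^4\times\R^K ,
\]
with distinct $Z_j$. We put $r_{jk}=(Z_j-Z_k)^{-1}$ and
$|p|=|b|+|\sigma|+|v|+\sum_i|\theta^{(i)}|+\sum_{j<k}|r_{jk}|$.
A \emph{polynomial} is a function of $p$ that is polynomial in $b,\sigma,v,\theta^{(i)}$ and the $r_{jk}$, with coefficients in $\R$ or in $\sT$. Its degree and its degree in $r$ are defined by homogeneity, so they do not depend on how it is written. A \emph{series} is a formal sum of homogeneous polynomials $P^{[d]}$ of degrees $d=0,1,\dots$. We call a series \emph{admissible} if
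\begin{itemize}
\item it has no term of degree one in $r$, and
\item its part of degree zero in $r$ is independent of $\theta^{(0)}$ and, in the $\sT$-valued case, has coefficients with $c_1=0$.
\end{itemize}

We look for a profile
\begin{equation}\label{W}
 W(y)=\sum_{j=1}^Ke^{i\theta^{(0)}_j}P_j(y-Z_j)
\end{equation}
and a vector field $X$ on the parameter space of the form
\begin{equation}\label{X}
\begin{gathered}
 Xb=\sigma,\qquad XZ_j=v_j+bZ_j,\qquad Xv_j=A_j,\\
 X\theta^{(i)}=\theta^{(i+1)}\quad(i=0,1,2),\qquad X(\sigma+\theta_j^{(3)})=B_j .
\end{gathered}
\end{equation}
Here $P_j$ are $\sT$-valued series and $A_j,B_j$ are real series. Since $Xr_{jk}=-br_{jk}-(v_j-v_k)r_{jk}^2$, the field $X$ acts on series.

Apply Lemma \ref{split} to each mixed term in $|W|^2W$, twice if three different bubbles are involved, and expand the phase factors. This gives series $I_j$ such that, when $P_j$ and $I_j$ are truncated at any degree $N$,
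\begin{equation}\label{inter}
 |W|^2W=\sum_je^{i\theta_j^{(0)}}\big(|P_j|^2P_j+I_j\big)(y-Z_j)+O_{H^1}(|p|^{N+1}).
\end{equation}
The $I_j$ are uniquely determined by \eqref{inter}, because translates of fixed functions become orthogonal as $r\to0$. Every term of $I_j$ contains a factor $r$, so $I_j^{[d]}$ involves only the parts of the $P_k$ of degree less than $d$. If the $P_k$ are admissible, Lemma \ref{split} shows that every term of $I_j$ has degree at least two in $r$.

\begin{lemma}[Approximate blow-up profiles]\label{prof}
There are admissible series $P_j,A_j,B_j$ that solve
\begin{equation}\label{Peq}
 iXP_j-\theta_j^{(1)}P_j+ib\La P_j-iv_jP_j'-\cJ'(P_j)+I_j=0,
\end{equation}
such that $A_j,B_j$ have no terms of degree less than two, $P_j^{[0]}=Q$, and
\begin{equation}\label{P1}
 P_j^{[1]}=\theta_j^{(1)}\La Q+i(b+\theta_j^{(2)})S-(\sigma+\theta_j^{(3)})\rho+iv_jG .
\end{equation}
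They have the following symmetries.

\noindent{\rm(a)} Changing the signs of $(v,Z)$ transforms $(P_j(y),A_j,B_j)$ into $(P_j(-y),-A_j,B_j)$.

\noindent{\rm(b)} Changing the signs of $(b,v,\theta^{(0)},\theta^{(2)})$ transforms $(P_j,A_j,B_j)$ into $(\bar P_j,A_j,-B_j)$.
\end{lemma}

\begin{proof}
In degrees zero and one, \eqref{Peq} follows from \eqref{alg}. Let $X_1=\sigma\partial_b+\sum_{i\le2}\theta^{(i+1)}\cdot\partial_{\theta^{(i)}}$ be the part of $X$ that preserves the degree. In degree $d\ge2$, equation \eqref{Peq} reads
\begin{equation}\label{hom}
 LP_j^{[d]}+iB_j^{[d]}\rho+A_j^{[d]}G-iX_1P_j^{[d]}=\Sigma_j^{[d]},
\end{equation}
where $\Sigma_j^{[d]}$ is determined by the terms of lower degree. We have $\ip G{Q'}\ne0$ and $\ip\rho Q\ne0$. By Lemma \ref{tail} and Appendix \ref{AB}, the map $(f,B,A)\mapsto Lf+iB\rho+AG$ is therefore a bijection from $\{f\in\sT:f\perp Q',iQ\}\times\R^2$ onto $\sT$. The operator $X_1$ is nilpotent on polynomials of degree $d$, and it commutes with operators that act on the coefficients. Hence a finite Neumann series gives a unique solution of \eqref{hom} with $P_j^{[d]}\perp Q',iQ$.

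All operations used here preserve admissibility, so it follows by induction. The transformations in (a) and (b) preserve \eqref{X}--\eqref{P1} and the normalization. The symmetries thus follow from uniqueness.
\end{proof}

By Lemma \ref{split} and \eqref{inter}, $M(W)-KM(Q)$ and $E(W)$ have asymptotic expansions given by real series, which we call $\fm$ and $\fe$. These are admissible and invariant under both sign changes in Lemma \ref{prof}.

We shall work with the scaled variables defined by
\begin{equation}\label{scaled}
 \la=\frac\ell{s^2},\quad b=\frac\beta s,\quad\sigma=\frac\varsigma{s^2},\quad Z=s^{1/2}Y,\quad v=\frac V{s^{1/2}},\quad\theta^{(i)}=\frac{\vt_i}{s^{i+1}} .
\end{equation}
Accordingly we give $v_j$ and $r_{jk}$ the \emph{order} $\frac12$, $b$ the order $1$, $\sigma$ the order $2$, and $\theta^{(i)}$ the order $i+1$. The symbol $[\ge k]$ stands for terms of order at least $k$. We also set
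\[
 (\cL_Z\theta)_j=\sum_{k\ne j}\frac{\theta_j-\theta_k}{(Z_j-Z_k)^2}.
\]

\begin{lemma}[Leading terms]\label{lead}
There are polynomials $B_j^*$ and $\mathfrak g$ of order two, depending only on $(b,v,Z)$, such that
\begin{align}
 A_j&=-bv_j-\frac{2\kappa}{e_2}\sum_{k\ne j}r_{jk}^3+[\ge\tfrac52],&
 B_j&=\frac\kappa{e_1}(\cL_Z\theta^{(0)})_j+B_j^*+[\ge3],\label{AB1}\\
 \fm&=-2\cH(v,Z)+[\ge2],&
 \fe+\fm&=Ke_1\sigma+\mathfrak g+[\ge3].\label{me}
\end{align}
For $i\ge1$, the terms containing $\theta^{(i)}$ have order at least $i+\frac32$ in $A_j$, and at least $i+2$ in $B_j$, $\fm$ and $\fe$.
\end{lemma}

\begin{proof}
{\it $(i)$ Possible terms.} By (a), the orders in $B_j,\fm,\fe$ are integers, and those in $A_j$ belong to $\frac12+\mathbb Z$. The linear part of $\fm$ is $2\sum_j\ip Q{P_j^{[1]}}=2Ke_1\sigma$. The series $\fe+\frac12\fm$ expands $\cJ(W)-K\cJ(Q)$ and has no linear part. This proves the last assertion. Admissibility and (b) leave only the following terms of low order.
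\begin{itemize}
\item In $A_j$, the terms of order $\frac32$ are of the types $bv$ and $r^3$.
\item In $B_j$, there is no term of order one. A term of order two is of the type $\theta^{(0)}r^2$, or depends only on $(b,v,Z)$.
\item In $\fm$ and $\fe$, the terms of order one are of the types $v^2$ and $r^2$. A term of order two is a multiple of $\sigma$, or depends only on $(b,v,Z)$.
\end{itemize}

{\it $(ii)$ The terms $bv$ and $v^2$.} Set $\sigma$ and all $\theta^{(i)}$ to zero, and keep the part of degree zero in $r$. Then the term with $X_1$ drops out of \eqref{hom}, and
\[
 \Sigma_j^{[2]}=-b\La\eta+v_j\eta'+Q\eta^2,\qquad\eta=bS+v_jG .
\]
Differentiating $L_-S=\La Q$ and pairing with $G$ gives $\ip{-\La G+S'+2QSG}{Q'}=e_2$. Hence, pairing \eqref{hom} with $Q'$, we find $A_j^{[2]}=-bv_j$.

The coefficient $\psi$ of $v_j^2$ in $P_j$ solves $L_+\psi=G'+QG^2$. We compute $\ip{L_-G}{\La G}$ from $L_-G=-Q'$, and again from $[L_-,\La]=D+2yQQ'$. This yields
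\[
 e_2-\ip{\La Q}{G'}=\tfrac12\ip{DG}G+\int yQQ'G^2 .
\]
Since $e_2=\ip{L_-G}G$, it follows that $\ip{\La Q}{G'+QG^2}=\frac12(e_2+\|G\|_{L^2}^2)$. As $L_+\La Q=-Q$, the coefficient of $v_j^2$ in $\fm$ is $\|G\|_{L^2}^2+2\ip Q\psi=-e_2$. Its coefficient in $\fe+\frac12\fm$ is $\frac12\ip{L_-G}G=\frac12e_2$.

{\it $(iii)$ The terms $r^2$, $r^3$ and $\theta^{(0)}r^2$.} Now set $b,\sigma,v,\theta^{(1)},\theta^{(2)},\theta^{(3)}$ to zero. Write $c_Q=c_2(Q)$, so that $c_Q\int Q=c_Q\int Q^3=\kappa$ by Lemma \ref{tail}. By Lemma \ref{split}, $\Sigma_j^{[2]}=I_j^{[2]}=3c_QQ^2\sum_{k\ne j}r_{jk}^2$. Thus $A_j^{[2]}=B_j^{[2]}=0$ and $P_j^{[2]}=\varphi\sum_{k\ne j}r_{jk}^2$, where $\varphi$ is even and $L_+\varphi=3c_QQ^2$. Next,
\[
 \Sigma_j^{[3]}=I_j^{[3]}=c_QQ^2\sum_{k\ne j}\Big(-6y\,r_{jk}^3+i\big(\theta_k^{(0)}-\theta_j^{(0)}\big)r_{jk}^2\Big).
\]
Products with fewer than two factors from bubble $j$ contribute to $I_j$ only in degree at least four. Pairing \eqref{hom} with $Q'$ and with $iQ$ gives the remaining coefficients in \eqref{AB1}.

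Finally let $\theta^{(0)}=0$ as well, and write $Q_j=Q(\cdot-Z_j)$. We have $2\ip Q\varphi=-6c_Q\ip{\La Q}{Q^2}=-\kappa$ and $\int Q_jQ_k=2\kappa r_{jk}^2+O(|r|^3)$. So the $r^2$ part of $\fm$ is $(-2\kappa+4\kappa)\sum_{j<k}r_{jk}^2$. Both $W-\sum Q_j$ and $\cJ'(\sum Q_j)$ are $O(|r|^2)$ in $H^1$. Therefore
\[
 \cJ(W)-K\cJ(Q)=-\sum_{j<k}\int Q_j^3Q_k+O(|r|^3)=-\kappa\sum_{j<k}r_{jk}^2+O(|r|^3).
\]
Thus the parts of order one of $\fm$ and $\fe+\frac12\fm$ are $-2\cH$ and $\cH$. They cancel in $\fe+\fm$, which proves \eqref{me}.
\end{proof}

From now on $n\ge10$ is a large integer, and \emph{all series are truncated at degree $2n+3$}. The scaled variables \eqref{scaled} will stay in a fixed compact set, independent of $n$, on which $\ell>0$ and the $Y_j$ are distinct. We refer to this as \emph{the regime}. In it, $|p|\le Cs^{-1/2}$.

\smallskip\noindent
{\bf Convention.} All estimates are meant for $s\ge s_0(n)$. The constants $C$, $c$ and those in $O(\cdot)$ are independent of $n$. This is possible because they are determined by finitely many terms of the series, the later terms being absorbed by increasing $s_0(n)$. Constants that depend on $n$ are written $C_n$.

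\smallskip
Set $\Psi=iXW+ib\La W-\cJ'(W)$. The terms $bZ_jP_j'$ coming from $XW$ and $b\La W$ cancel. So \eqref{inter} and \eqref{Peq} give, in the regime,
\begin{equation}\label{err}
 \|\Psi\|_{H^1}+|M(W)-KM(Q)-\fm|+|E(W)-\fe|\le C_ns^{-n-2}.
\end{equation}

\subsection{Geometrical decomposition}
We decompose a solution as
\begin{equation}\label{dec}
 u(t,x)=\la^{-1/2}e^{i\gamma}(W+\ve)(s,x/\la),
\end{equation}
under the $6K$ orthogonality conditions
\begin{equation}\label{orth}
 \ip\ve{if(\cdot-Z_j)}=0,\qquad f\in\cN,\quad1\le j\le K .
\end{equation}
Let $\alpha_j=\la Z_j$ be the centers. The vector $\Mod$ of modulation equations has the components
\[
 \delta\la=\frac{\la_s}\la+b,\qquad\delta\gamma=\gamma_s-1,\qquad\delta\alpha_j=\frac{(\alpha_j)_s}\la-v_j,\qquad\delta\pi=\pi_s-X\pi,
\]
where $\pi$ runs over $b,\sigma,v,\theta^{(0)},\dots,\theta^{(3)}$. By \eqref{weq},
\begin{equation}\label{epseq}
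 \ve_s=-i\cG+\frac{\la_s}\la\La\ve-i\,\delta\gamma\,\ve+i\Psi-\cE,
\end{equation}
where
\[
 \cG=\cJ'(W+\ve)-\cJ'(W),\qquad\cE=W_s-XW-\delta\la\,\La W+i\,\delta\gamma\,W .
\]
Since $(Z_j)_s-XZ_j=\delta\alpha_j-Z_j\,\delta\la$, the terms of $\cE$ with a factor $Z_j$ cancel. In the regime, \eqref{P1} gives
\begin{equation}\label{E}
 \cE=\sum_j\cE_j(\cdot-Z_j)+O_{H^1}(s^{-1/2}|\Mod|),
\end{equation}
with
\begin{align*}
 \cE_j={}&i(\delta\gamma+\delta\theta_j^{(0)})Q+(\delta\theta_j^{(1)}-\delta\la)\La Q+i(\delta b+\delta\theta_j^{(2)})S\\
 &-(\delta\sigma+\delta\theta_j^{(3)})\rho-\delta\alpha_jQ'+i\,\delta v_jG .
\end{align*}
The map $\Mod\mapsto(\cE_j)_j$ is an isomorphism onto $\cN^K$, and the form $\ip f{ig}$ is nondegenerate on $\cN$. The same computation shows that the Jacobian of \eqref{orth} with respect to the parameters is invertible when $s$ is large and $\|\ve\|_{H^{1/2}}$ is small. The implicit function theorem thus gives the following.

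\begin{proposition}[Geometrical decomposition]\label{geo}
Suppose that \eqref{dec} and \eqref{orth} hold at some time, in the regime, with $\|\ve\|_{H^{1/2}}$ small. Then they hold at nearby times, with locally unique parameters $(\la,\gamma,p)$ that are $C^1$ in time and depend continuously on the data.
\end{proposition}

Our data will satisfy $u,\La u\in H^k$ for all $k$. This property persists, as one sees by differentiating the scaling symmetry, and it justifies the computations below.

\subsection{Modulation equations}
Write $\cG=\cJ''(W)\ve-\cR$, where
\[
 \cR=2W|\ve|^2+\overline W\ve^2+|\ve|^2\ve .
\]
For $\|\ve\|_{H^{1/2}}\le1$, the Sobolev inequality gives $\|\cR\|_{L^2}\le C\|\ve\|_{H^{1/2}}^2$.

\begin{proposition}[Control of modulation equations]\label{mod}
In the regime, if $\|\ve\|_{H^{1/2}}\le s^{-n}$, then
\begin{equation}\label{modest}
 |\Mod|\le Cs^{-n-1/2},\qquad|\ip\cG\cE|\le Cs^{-2n-1}.
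\end{equation}
\end{proposition}

\begin{proof}
Let $f\in\cN$, and denote translation by $Z_j$ with a subscript $j$. We have $W=\sum Q_k+O_{H^1}(s^{-1/2})$, and the distances between the $Z_k$ are at least $cs^{1/2}$. Hence $\cJ''(W)f_j=(Lf)_j+O_{L^2}(s^{-1/2})$. Since $Lf\in i\cN$, the conditions \eqref{orth} give
\begin{equation}\label{Gf}
 |\ip\cG{f_j}|\le Cs^{-n-1/2}.
\end{equation}
Differentiating \eqref{orth} and using \eqref{epseq}, we obtain
\[
 \ip\cE{if_j}=-\ip\cG{f_j}-\frac{\la_s}\la\ip\ve{i(\La f)_j}-\frac{(\alpha_j)_s}\la\ip\ve{if_j'}-\delta\gamma\ip\ve{f_j}+\ip\Psi{f_j}.
\]
The right side is $O(s^{-n-1/2}+s^{-n}|\Mod|)$. By \eqref{E}, the left side equals $\ip{\cE_j}{if}+O(s^{-1/2}|\Mod|)$. Nondegeneracy gives the first bound. The second follows from the first, \eqref{E} and \eqref{Gf}.
\end{proof}

\section{The reduced system}\label{S3}

We now study the equations $\Mod=0$ in the variables \eqref{scaled}. We put
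\[
 \tau=\log s,\qquad\nu=s^{-1},\qquad\mu=s^{-1/4},\qquad\vt=(\vt_0,\dots,\vt_3).
\]
A smooth function of $\vt$, $\nu$ and other variables is called \emph{tame} if its derivative in $\vt_i$ is divisible by $\nu^{\max(i,1)}$ for $i=0,\dots,3$. In particular it does not depend on $\vt$ at $\nu=0$.

\subsection{Elimination of two variables}
Set
\[
 \ell_*=1,\quad\beta_*=2,\quad\varsigma_*=-2,\quad Y_*=c_*h,\quad V_*=-\tfrac32c_*h,\quad E_*=-2Ke_1+\mathfrak g(2,V_*,Y_*).
\]
By Lemma \ref{herm} and \eqref{const},
\begin{equation}\label{central}
 \frac{2\kappa}{e_2}\sum_{k\ne j}(Y_{*,j}-Y_{*,k})^{-3}=\frac94Y_{*,j},\qquad\cH(V_*,Y_*)=0 .
\end{equation}
We replace the equations for $V_K$ and $\varsigma$ by the constraints $\fm=0$ and $\fe=\la E_*$, which prescribe the mass and the energy. They are equivalent to $\Phi=0$, where by Lemma \ref{lead}
\begin{align*}
 \Phi&:=\big(s\,\fm,\ s^2(\fe+\fm)-E_*\ell\big)\\
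 &\phantom{:}=\big(-2\cH(V,Y),\ Ke_1\varsigma+\mathfrak g(\beta,V,Y)-E_*\ell\big)+O(\nu).
\end{align*}
The function $\Phi$ is tame, and at $\nu=0$ it vanishes at the starred values. There its Jacobian in $(V_K,\varsigma)$ is triangular and invertible, because $V_{*,K}\ne0$. Let
\[
 z=(\ell,\beta,Y,V_1,\dots,V_{K-1}).
\]
For $z$ near $z_*$, bounded $\vt$ and small $\nu$, the equation $\Phi=0$ thus defines $(V_K,\varsigma)$ as a tame function of $(z,\vt,\nu)$.

Insert this function into the remaining equations. By \eqref{X} and Lemma \ref{lead} they become
\begin{equation}\label{red}
\begin{gathered}
 \partial_\tau z=f(z,\vt,\nu),\qquad\partial_\tau\vt_i=(i+1)\vt_i+\vt_{i+1}\quad(i=0,1,2),\\
 \nu^3(\partial_\tau\vt_3-4\vt_3)=\frac\kappa{e_1}\cL_Y\vt_0+g(z,\vt,\nu),
\end{gathered}
\end{equation}
with tame $f$ and $g$. At $\nu=0$, the system $\partial_\tau z=f$ is
\begin{gather*}
 \partial_\tau\ell=(2-\beta)\ell,\qquad\partial_\tau\beta=\beta+\varsigma,\qquad\partial_\tau Y=V+(\beta-\tfrac12)Y,\\
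 \partial_\tau V_j=(\tfrac12-\beta)V_j-\frac{2\kappa}{e_2}\sum_{k\ne j}(Y_j-Y_k)^{-3}\quad(j<K).
\end{gather*}
We denote its right side by $f_0(z)$. By \eqref{central}, $f_0(z_*)=0$.

\subsection{Phase locking and the reference orbit}

\begin{lemma}[Reference orbit]\label{ref}
There is a smooth function $\Theta(z,\nu)\in(\R_0^K)^4$, defined near $(z_*,0)$, with the following properties.

\noindent{\rm(a)} If $\partial_\tau z=f(z,\Theta,\nu)$, then $\vt=\Theta(z,\nu)$ satisfies the other equations in \eqref{red} up to errors bounded by $C_n\nu^{n+1}$.

\noindent{\rm(b)} The equation $\partial_\tau z=f(z,\Theta,\nu)$ has a solution $\bar z$ on $[s_0,\infty)$ with $|\bar z(s)-z_*|\le s^{-3/4}$.
\end{lemma}

\begin{proof}
(a) Let $\Theta=\sum_{k\le n}\nu^k\Theta^k(z)$. Along the flow, $\partial_\tau$ acts as $f(z,\Theta,\nu)\cdot\partial_z-\nu\partial_\nu$. Since $f$ and $g$ are tame, their coefficients of $\nu^k$ involve only $\Theta^0,\dots,\Theta^{k-1}$. The matrix $\cL_Y$ is invertible on $\R_0^K$. So the coefficient of $\nu^k$ in the last equation of \eqref{red} determines $\Theta_0^k$. The other three equations then determine $\Theta_1^k$, $\Theta_2^k$ and $\Theta_3^k$ in turn.

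(b) Let $\mathsf A$ be the derivative of $f_0$ at $z_*$. For $\eta=z-z_*$ the equation is $\partial_\tau\eta=\mathsf A\eta+\mathsf F(\eta,\tau)$, where $|\mathsf F|\le C(|\eta|^2+e^{-\tau})$ and $|\partial_\eta\mathsf F|\le C(|\eta|+e^{-\tau})$. Choose $\delta\in(\frac34,1)$ such that no eigenvalue of $\mathsf A$ has real part $-\delta$. Let $\Pi$ be the spectral projection on the eigenvalues with real part below $-\delta$. For large $\tau_0$, the map
\[
 \eta\mapsto\int_{\tau_0}^\tau e^{(\tau-\tau')\mathsf A}\Pi\,\mathsf F\,d\tau'-\int_\tau^\infty e^{(\tau-\tau')\mathsf A}(1-\Pi)\mathsf F\,d\tau'
\]
is a contraction of the unit ball for the norm $\sup_{\tau\ge\tau_0}e^{\delta\tau}|\eta(\tau)|$. Its fixed point gives $\bar z$.
\end{proof}

Put $\vt_*=\Theta(z_*,0)$, which does not depend on $n$. As the compact set defining the regime we take a small closed ball around the starred values.

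\begin{lemma}[Transverse modes]\label{trans}
There is an invertible real matrix $T(\mu)$, analytic near $\mu=0$, and a splitting of the coordinates
\[
 \zeta=(\zeta^+,\zeta^-):=T(\mu)^{-1}\big(\mu^{3i}(\vt_i-\Theta_i(z,\nu))\big)_{0\le i\le3},
\]
with the following property. Suppose that $(z,\vt)$ solves \eqref{red} with errors $O(s^{5-n})$ in $\partial_\tau z$ and in $\partial_\tau\vt$. Suppose also that $|z-z_*|\le2s^{-3/4}$ and $|\zeta^\pm|\le s^{6-n}$. Then
\begin{gather}
 |\partial_\tau z-f(z,\Theta,\nu)|\le Cs^{6-n},\qquad\zeta^+\cdot\partial_\tau\zeta^+\ge-Cs^{12-2n},\label{zplus}\\
 \zeta^-\cdot\partial_\tau\zeta^-\le-cs^{1/4}|\zeta^-|^2+Cs^{12-2n}.\label{zminus}
\end{gather}
\end{lemma}

\begin{proof}
Let $\omega_i=\mu^{3i}(\vt_i-\Theta_i)$. The assumptions imply $|\vt-\vt_*|\le C\mu^3$. Since $f$ is tame, $|f(z,\vt,\nu)-f(z,\Theta,\nu)|\le C|\omega|$, which gives the first estimate. Since $g$ is tame and $(z,\vt,\nu)$ is within $C\mu^3$ of $(z_*,\vt_*,0)$, there are constant matrices $g_1,g_2$ with
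\[
 g(z,\vt,\nu)-g(z,\Theta,\nu)=\mu g_1\omega_1+\mu^2g_2\omega_2+O(\mu^3|\omega|).
\]
Moreover $\cL_Y=\cL_{Y_*}+O(\mu^3)$. Subtracting from \eqref{red} the equations satisfied by $\Theta$, we get
\[
 \partial_\tau\omega=\mu^{-3}\mathcal M(\mu)\omega+O(|\omega|+s^{5-n}),\qquad
 \mathcal M(\mu)=\begin{pmatrix}0&1&0&0\\0&0&1&0\\0&0&0&1\\ \frac\kappa{e_1}\cL_{Y_*}&\mu g_1&\mu^2g_2&0\end{pmatrix}.
\]
By Lemma \ref{herm}, the eigenvalues of $\mathcal M(0)$ are the fourth roots of the numbers $k\kappa/(e_1c_*^2)$, $1\le k\le K-1$. They are all simple. Hence the eigenvalues $\Gamma(\mu)$ of $\mathcal M(\mu)$ are analytic near $\mu=0$. There is also an analytic real $T(\mu)$ such that $T^{-1}\mathcal MT$ is block diagonal, each block having symmetric part $\operatorname{Re}\Gamma(\mu)$ times the identity.

By analyticity, as $\mu\to0^+$ each function $\mu^{-3}\operatorname{Re}\Gamma(\mu)$ is either bounded below or at most $-c\mu^{-1}$. Let $\zeta^+$ collect the blocks of the first kind, and $\zeta^-$ those of the second. Since $\partial_\tau T=O(1)$, the remaining estimates follow.
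\end{proof}

\section{Bootstrap estimates}\label{S4}

Fix $s_1>s_0$, and let $\mathsf a$ belong to the closed unit ball of the space of $\zeta^-$. At $s=s_1$ we choose the parameters by
\begin{equation}\label{data}
 z=\bar z(s_1),\qquad\zeta^+=0,\qquad\zeta^-=s_1^{6-n}\mathsf a,\qquad\Phi=0,\qquad\gamma=s_1 .
\end{equation}
Let $u$ be the solution of \eqref{eq} given at $t=-1/s_1$ by \eqref{dec} with these parameters and $\ve=0$. We follow it backward in time.

\begin{theorem}[Bootstrap estimates]\label{boot}
There exist $n$ and $s_0$, independent of $s_1$ and $\mathsf a$, such that the following holds. Let $s_0\le s_*\le s_1$. Suppose that on $[s_*,s_1]$ the solution has the decomposition \eqref{dec}, \eqref{orth}, that $|\zeta^-|\le s^{6-n}$, and that
\begin{equation}\label{bs}
\begin{gathered}
 \|\ve\|_{H^{1/2}}\le s^{-n},\qquad|z-\bar z|\le s^{7-n},\qquad|\zeta^+|\le s^{6-n},\\
 |V_K-V_{*,K}|+|\varsigma-\varsigma_*|\le s^{-1/2}.
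\end{gathered}
\end{equation}
Then \eqref{bs} holds on $[s_*,s_1]$ with all right sides divided by two. Moreover,
\begin{equation}\label{out}
 \partial_\tau|s^{n-6}\zeta^-|^2<0\qquad\text{whenever}\quad|\zeta^-|=s^{6-n}.
\end{equation}
\end{theorem}

In the next two sections we work under the assumptions of this theorem. They place the parameters in the regime, so Proposition \ref{mod} applies.

\section{Generalized energy functional: variation and coercivity}\label{S5}

For a real function $a(y)$, let $\La_a=a\partial_y+\frac12a'$. This operator is skew-symmetric, and $\La_y=\La$. We use the velocity field
\[
 a(s,y)=\sum_jv_j\,\chi(s^{-1/2}y-Y_j).
\]
Here $\chi\in C_c^\infty(\R)$ is real, $\chi(0)=1$, and the support of $\chi$ is so small that $a(s,Z_j)=v_j$. By \eqref{AB1} and \eqref{modest}, $\partial_\tau Y$ and $\partial_\tau V$ are bounded. Hence
\begin{equation}\label{asize}
 a=s^{-1/2}\psi_1(s,s^{-1/2}y),\qquad
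 \tilde a:=a_s+\frac{\la_s}\la(a-ya')=s^{-3/2}\psi_2(s,s^{-1/2}y),
\end{equation}
where $\psi_1(s,\cdot)$ and $\psi_2(s,\cdot)$ stay in a bounded subset of $C_c^\infty(\R)$. As operators from $H^{1/2}$ to $H^{-1/2}$, Lemma \ref{comm} then gives
\begin{equation}\label{aop}
 \|\La_a\|\le Cs^{-1/2},\qquad\|\La_{\tilde a}\|+\|[D,\La_a]\|\le Cs^{-1}.
\end{equation}
The generalized energy is
\[
 \fI=\frac12\|\ve\|_{H^{1/2}}^2-\int\mathcal F+\frac12\ip{i\La_a\ve}\ve,
\]
where $\mathcal F=\frac14|W+\ve|^4-\frac14|W|^4-\operatorname{Re}(|W|^2W\bar\ve)$.

\begin{proposition}[Variation of the generalized energy]\label{var}
We have $|\fI_s|\le Cs^{-2n-1}$.
\end{proposition}

\begin{proof}
Differentiation gives
\[
 \fI_s=\ip{\cG+i\La_a\ve}{\ve_s}-\ip\cR{W_s}+\tfrac12\ip{i\La_{a_s}\ve}\ve .
\]
Insert \eqref{epseq} and use $[\La_a,\La]=\La_{a-ya'}$. With $\phi=\frac{\la_s}\la y-a$, we obtain $\fI_s=\fI_1+\fI_2+\fI_3$, where
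\begin{gather*}
 \fI_1=\ip\cG{\La_\phi\ve}-\ip\cR{W_s},\qquad\fI_2=\tfrac12\ip{i\La_{\tilde a}\ve}\ve,\\
 \fI_3=\ip{\cG+i\La_a\ve}{-i\,\delta\gamma\,\ve+i\Psi-\cE}.
\end{gather*}

{\it $(i)$ Estimate of $\fI_1$.} Let $\mathcal D=|W+\ve|^2(W+\ve)-|W|^2W$. Then $\cG=(D+1)\ve-\mathcal D$ and $\partial_y\mathcal F=\operatorname{Re}(\mathcal D\,\bar\ve'+\cR\,\overline W{}')$. Integrating by parts,
\[
 \fI_1=\tfrac12\ip{[D,\La_\phi]\ve}\ve+\int\phi'\Big(\mathcal F-\tfrac12\operatorname{Re}(\mathcal D\bar\ve)\Big)-\ip\cR{W_s-\phi W'}.
\]
We have $[D,\La]=D$ and $|\la_s/\la|+\|\phi'\|_{L^\infty}\le C/s$. With \eqref{aop}, the first two terms are $O(s^{-2n-1})$. For the third, put $\widetilde P_j=e^{i\theta_j^{(0)}}P_j$. Then
\[
 W_s-\phi W'=\sum_j\Big(\partial_s\widetilde P_j-\frac{\la_s}\la y\widetilde P_j'-\delta\alpha_j\widetilde P_j'\Big)(\cdot-Z_j)+\sum_j(a-v_j)\widetilde P_j'(\cdot-Z_j).
\]
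The derivatives of $b,\sigma,v,\theta^{(i)},r_{jk}$ in $s$ are $O(1/s)$, and $|a-v_j|\le C|y-Z_j|/s$. So both sums are $O(1/s)$ in $L^2$. Hence $|\fI_1|\le Cs^{-2n-1}$.

{\it $(ii)$ Estimates of $\fI_2$ and $\fI_3$.} The bound for $\fI_2$ is immediate from \eqref{aop}. In $\fI_3$, the term $\ip\cG\cE$ is controlled by \eqref{modest}. For the others we use
\[
 \|\cG\|_{H^{-1/2}}\le Cs^{-n},\qquad\|\La_a\ve\|_{H^{-1/2}}+\|\cE\|_{H^1}+|\delta\gamma|\le Cs^{-n-1/2},\qquad\|\Psi\|_{H^1}\le s^{-n-1}.
\]
Each term is then $O(s^{-2n-1})$.
\end{proof}

\begin{proposition}[Coercivity of the generalized energy]\label{coer}
We have $\fI\ge c\|\ve\|_{H^{1/2}}^2$.
\end{proposition}

\begin{proof}
Let $q(\eta)=\int Q^2\big(3(\operatorname{Re}\eta)^2+(\operatorname{Im}\eta)^2\big)$. This form is weakly continuous on $H^{1/2}$, and $\ip{L\eta}\eta=\|\eta\|_{H^{1/2}}^2-q(\eta)$. By \eqref{aop},
\[
 2\fI=\|\ve\|_{H^{1/2}}^2-\sum_jq(\ve(\cdot+Z_j))+O(s^{-1/2}\|\ve\|_{H^{1/2}}^2).
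\]
Consider any sequence of functions $\ve$ of norm one satisfying \eqref{orth}, along which all $|Z_j-Z_k|\to\infty$. After extraction, $\ve(\cdot+Z_j)\rightharpoonup\eta_j$, with $\eta_j\perp i\cN$ and $\sum_j\|\eta_j\|_{H^{1/2}}^2\le1$. By \eqref{Lcoer}, the main term above tends to
\[
 1-\sum_j\|\eta_j\|_{H^{1/2}}^2+\sum_j\ip{L\eta_j}{\eta_j}\ge\min(1,c_0).
\]
This proves the claim for large $s$.
\end{proof}

\section{Proof of bootstrap estimates}\label{S6}

\begin{proof}[Proof of Theorem \ref{boot}]
{\it $(i)$ Estimate of $\ve$.} Since $\fI(s_1)=0$, Propositions \ref{var} and \ref{coer} give
\[
 \|\ve(s)\|_{H^{1/2}}^2\le\frac Cn\,s^{-2n}.
\]

{\it $(ii)$ Estimates of $V_K$ and $\varsigma$.} At $s=s_1$ we have $\fm=0$ and $\fe=\la E_*$. By \eqref{err},
\[
 |M(u)-KM(Q)|\le C_ns_1^{-n-2},\qquad|E(u)-E_*|\le C_ns_1^{-n}.
\]
At any time, $M(W+\ve)=M(u)$ and $E(W+\ve)=\la E(u)$. Using \eqref{err} and \eqref{bs}, we deduce that $|\fm|+|\fe-\la E_*|\le Cs^{-n}$, and so $|\Phi|\le Cs^{2-n}$. Therefore $(V_K,\varsigma)$ differs by $O(s^{2-n})$ from the function of $(z,\vt,\nu)$ used in Section \ref{S3}. In particular
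\[
 |V_K-V_{*,K}|+|\varsigma-\varsigma_*|\le Cs^{-3/4}.
\]

{\it $(iii)$ Estimates of $z$ and $\zeta$.} In the equations for $\partial_\tau z$ and $\partial_\tau\vt$, the error in $(V_K,\varsigma)$ is multiplied by at most $Cs^3$, and $\Mod$ by at most $Cs^5$. Hence $(z,\vt)$ solves \eqref{red} with errors $O(s^{5-n})$, and Lemma \ref{trans} applies. By \eqref{zplus} and \eqref{bs}, $|\partial_\tau(z-\bar z)|\le Cs^{7-n}$. Integrating this bound and the second bound in \eqref{zplus} from $s$ to $s_1$, we find
\[
 |z-\bar z|\le\frac C{n-7}\,s^{7-n},\qquad|\zeta^+|^2\le\frac C{n-6}\,s^{12-2n}.
\]
If $|\zeta^-|=s^{6-n}$, then \eqref{zminus} gives $\partial_\tau|s^{n-6}\zeta^-|^2\le2n+C-cs^{1/4}$.

The constants do not depend on $n$. We first fix $n$ large and then $s_0$ large, and the theorem follows.
\end{proof}

\section{Existence of colliding multi-bubble solutions}\label{S7}

\begin{theorem}[Uniform estimates]\label{unif}
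For every $s_1>s_0$ there is a choice of $\mathsf a$ in \eqref{data} for which the assumptions of Theorem \ref{boot} hold on $[s_0,s_1]$.
\end{theorem}

\begin{proof}
Let $[s_*(\mathsf a),s_1]\subset[s_0,s_1]$ be the largest interval on which they hold. Suppose that $s_*(\mathsf a)>s_0$ for all $\mathsf a$. By the Cauchy theory and Proposition \ref{geo}, the solution and its decomposition extend beyond $s_*$. By Theorem \ref{boot}, we must then have $|\zeta^-(s_*)|=s_*^{6-n}$.

The transversality \eqref{out} shows that $s_*$ is continuous in $\mathsf a$, and that $s_*=s_1$ when $|\mathsf a|=1$. So $\mathsf a\mapsto s_*^{n-6}\zeta^-(s_*)$ is a continuous retraction of a closed ball onto its boundary. This contradicts Brouwer's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $u_k$ be the solution given by Theorem \ref{unif} for $s_1=k$. Along it, $|z-z_*|\le2s^{-3/4}$ and $|\gamma-s|\le1$. Hence
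\[
 |t|=\frac1k+\int_s^k\la\,ds'=\frac1s+O(s^{-7/4}).
\]
So $u_k$ is defined on $[t_0,-1/k]$ with $t_0=-1/(2s_0)$. Uniformly in $k$,
\[
 \la=t^2\big(1+O(|t|^{3/4})\big),\qquad\alpha_j=c_*h_j|t|^{3/2}+O(|t|^{9/4}),\qquad|t|\gamma=1+O(|t|^{3/4}).
\]
We also have $\|W+\ve-\sum_jQ(\cdot-Z_j)\|_{H^{1/2}}\le C|t|^{1/2}$. Replacing $\la$ and $\alpha_j$ by their leading terms costs $O(|t|^{1/4})$ in the same rescaled norm. Thus $u_k$, with its phase $\gamma_k$, satisfies \eqref{mainest} on $[t_0,-1/k]$ with a constant independent of $k$.

On compact subsets of $[t_0,0)$, the functions $u_k$ are bounded in $H^{1/2}$ and $\partial_tu_k$ are bounded in $H^{-1/2}$. The $\gamma_k$ are bounded and uniformly Lipschitz there. Along a subsequence, $\gamma_k\to\gamma$ and $u_k\to u$ in $L^3_{\rm loc}(\R)$, locally uniformly in time, and $u_k(t)\rightharpoonup u(t)$ in $H^{1/2}$ for each $t$. The limit $u\in L^\infty_{\rm loc}([t_0,0);H^{1/2})$ solves \eqref{eq}. It satisfies \eqref{mainest} by weak lower semicontinuity.

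Solutions in this class are unique, by the argument used in \cite{GG,KLR}. Indeed, since $\|f\|_{L^q}\le C\sqrt q\|f\|_{H^{1/2}}$, the squared $L^2$ distance $d$ between two of them satisfies $|d'|\le Cq\,d^{1-1/q}$ for all $q\ge2$. If $d(t')=0$, then $d(t)\le(C|t-t'|)^q$, and we let $q\to\infty$. Thus $u$ is the solution in $C([t_0,0);H^{1/2})$ provided by the Cauchy theory.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The distances between the bubbles, divided by their width, tend to infinity. So the bubbles are asymptotically orthogonal in $L^2$ and, after normalization, in $\dot H^{1/2}$. All centers tend to $0$. The claims now follow from \eqref{mainest} and the conservation of mass.
\end{proof}

\appendix

\section{Algebraic tails and the half-wave operator}\label{AA}

Let $\hat f(\xi)=\int f(y)e^{-iy\xi}dy$. Let $\sT_m$ be the space of $f\in L^2$ such that, for every $k$, the restrictions of $\langle\xi\rangle^k\hat f$ to the two half-lines belong to $H^m$. We set $\sT=\bigcap_m\sT_m$. We write $\partial\hat f$ for the derivative on $\R\setminus\{0\}$, and $[\,\cdot\,]$ for the jump at $0$.

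The space $\sT$ is stable under $\partial_y$, $D$, $\La$, $(D+1)^{-1}$, conjugation and reflection. Integration by parts shows that each $f\in\sT$ has the expansion
\[
 f(y)\sim\sum_{k\ge1}c_k(f)\,y^{-k}\quad\text{as }y\to\pm\infty,\qquad c_k(f)=\frac{i^k}{2\pi}[\partial^{k-1}\hat f].
\]
The condition $c_1(f)=0$ means that $\hat f$ is continuous. It is preserved by the same operations.

\begin{lemma}\label{tail}
{\rm(i)} If $f,g\in\sT$, then $fg\in\sT$ and $c_1(fg)=0$.

\noindent{\rm(ii)} We have $Q\in\sT$, $c_1(Q)=c_3(Q)=0$, and $\pi c_2(Q)=\int Q^3=\int Q$.

\noindent{\rm(iii)} If $f\in H^1$ and $Lf\in\sT$, then $f\in\sT$ and $c_1(f)=c_1(Lf)$.
\end{lemma}

\begin{proof}
The space $\sT_0=\bigcap_kH^k$ is an algebra. The formula $(\hat f*\hat g)'=\hat f*\partial\hat g+[\hat g]\hat f$ gives, by induction,
\[
 \sT_m\sT_{m+1}\subset\sT_{m+1}\quad(m\ge0),\qquad\sT_m\sT_m\subset\sT_{m+1}\quad(m\ge1).
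\]
Since $fg\in L^1$, this proves (i).

By \cite{FL}, $Q\in\sT_0$ and $Q\le C\langle y\rangle^{-2}$. Interpolation gives $Q\in\sT_1$, and then $Q=(D+1)^{-1}Q^3$ gives $Q\in\sT$ by induction. The other claims in (ii) follow from evenness and $\hat Q=\widehat{Q^3}/(1+|\xi|)$.

For (iii), apply the same induction to $f=(D+1)^{-1}(Lf+2Q^2f+Q^2\bar f)$.
\end{proof}

\begin{lemma}[Decoupling to all orders]\label{split}
Let $f,g\in\sT$. There are $f_k,g_k\in\sT$ such that, for all $N,m$ and all real $d$ with $|d|\ge1$,
\[
 \Big\|f\,g(\cdot+d)-\sum_{k=1}^Nd^{-k}\big(f_k+g_k(\cdot+d)\big)\Big\|_{H^m}\le C_{N,m}|d|^{-N-1}.
\]
The function $d\mapsto\int f\,g(\cdot+d)$ belongs to $\sT$. If $c_1(f)=c_1(g)=0$, then
\begin{gather*}
 f_1=g_1=0,\qquad f_2=c_2(g)f,\qquad f_3=\big(c_3(g)-2c_2(g)y\big)f,\\
 \int f\,g(\cdot+d)=\Big(c_2(f)\int g+c_2(g)\int f\Big)d^{-2}+O(|d|^{-3}).
\end{gather*}
\end{lemma}

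\begin{proof}
The Fourier transform of $f\,g(\cdot+d)$ at $\xi\ne0$ is $\frac1{2\pi}\int\hat f(\xi-\eta)\hat g(\eta)e^{id\eta}d\eta$. The amplitude is smooth apart from jumps at $\eta=0$ and $\eta=\xi$. We integrate by parts $N+1$ times. The jumps at $\eta=0$ produce the terms $d^{-k}\hat f_k$, with
\[
 \hat f_k=\frac{i^k}{2\pi}\sum_{j=0}^{k-1}\binom{k-1}j(-1)^j[\partial^{k-1-j}\hat g]\,\partial^j\hat f .
\]
In the same way, the jumps at $\eta=\xi$ produce the terms $d^{-k}e^{id\xi}\hat g_k$. What remains is $O(|d|^{-N-1}\langle\xi\rangle^{-m'})$ for every $m'$. The formulas for $f_1,f_2,f_3$ can be read off from the one above. Finally, $d\mapsto\int f\,g(\cdot+d)$ has Fourier transform $\hat f(-\eta)\hat g(\eta)$, which gives the remaining claims.
\end{proof}

The next lemma plays the role of the Calder\'on estimate in \cite{CSZ}.

\begin{lemma}[Commutator estimate]\label{comm}
For real $a\in C_c^\infty(\R)$, the norms from $H^{1/2}$ to $H^{-1/2}$ satisfy
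\[
 \|\La_a\|\le C\|\langle\xi\rangle^{1/2}\hat a\|_{L^1},\qquad\|[D,\La_a]\|\le C\||\xi|\langle\xi\rangle^{1/2}\hat a\|_{L^1}.
\]
\end{lemma}

\begin{proof}
In Fourier variables $\La_a$ has the kernel $\frac i{4\pi}(\xi+\eta)\hat a(\xi-\eta)$. The commutator has the extra factor $|\xi|-|\eta|$, of modulus at most $|\xi-\eta|$. Now use $|\xi+\eta|\le C\langle\xi\rangle^{1/2}\langle\eta\rangle^{1/2}\langle\xi-\eta\rangle^{1/2}$ and Young's inequality.
\end{proof}

\section{Linearized operators around the ground state}\label{AB}

We have $Lf=L_+\operatorname{Re}f+iL_-\operatorname{Im}f$, where $L_+=D+1-3Q^2$ and $L_-=D+1-Q^2$. Both operators have essential spectrum $[1,\infty)$. Moreover $L_-\ge0$, $\ker L_-=\R Q$, and $\ker L_+=\R Q'$ by \cite{FL}. We can thus define an even $S\perp Q$, an odd $G$ and an even $\rho$ such that
\begin{equation}\label{alg}
 L_+\La Q=-Q,\qquad L_-S=\La Q,\qquad L_+\rho=S,\qquad L_-G=-Q'.
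\end{equation}
The first identity comes from scaling. By Lemma \ref{tail}, the functions $S,G,\rho$ belong to $\sT$ and have $c_1=0$. We have
\[
 e_1:=\ip{\La Q}S=-\ip Q\rho>0,\qquad e_2=-\ip{Q'}G>0 .
\]
Let
\[
 \cN=\operatorname{span}_\R\{iQ,\ \La Q,\ iS,\ \rho,\ Q',\ iG\}.
\]
By \eqref{alg}, $L\cN\subset i\cN$. Since $e_1e_2\ne0$, the form $\ip f{ig}$ is nondegenerate on $\cN$. By \cite[Lemma B.4]{KLR}, there is $c_0>0$ such that
\begin{equation}\label{Lcoer}
 \ip{L\eta}\eta\ge c_0\|\eta\|_{H^{1/2}}^2\qquad\text{for all }\eta\in H^{1/2}\text{ with }\eta\perp i\cN .
\end{equation}

\section{Zeros of Hermite polynomials}

The following facts are classical; see \cite{ABCOP}. We include the short proof.

\begin{lemma}\label{herm}
The eigenvalues of $\cL_h$ on $\R_0^K$ are $1,2,\dots,K-1$. Moreover,
\[
 \sum_{k\ne j}(h_j-h_k)^{-3}=\tfrac12h_j,\qquad\sum_{j<k}(h_j-h_k)^{-2}=\tfrac12|h|^2 .
\]
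\end{lemma}

\begin{proof}
Let $w_j(Y)=\sum_{k\ne j}(Y_j-Y_k)^{-1}$. Hermite's differential equation gives $w(h)=h$. Expand $h_k^d$ around $h_j$. This shows that $\cL_h$ maps the vector $(h_j^d)_j$ to $(d\,h_j^d)_j$ plus the values of a polynomial of lower degree. So $\cL_h$ is triangular in the basis $(h_j^d)_j$, $0\le d<K$, with diagonal $0,1,\dots,K-1$. It is symmetric and annihilates constants, which gives the first claim.

Next, $|w(Y)|^2=2\sum_{j<k}(Y_j-Y_k)^{-2}$, and the Jacobian matrix of $w$ is $-\cL_Y$. Taking gradients at $h$ gives $\sum_{k\ne j}(h_j-h_k)^{-3}=\frac12(\cL_hh)_j=\frac12h_j$. The last identity is $|w(h)|^2=|h|^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABCOP} S. Ahmed, M. Bruschi, F. Calogero, M. A. Olshanetsky, A. M. Perelomov, Properties of the zeros of the classical polynomials and of the Bessel functions, \emph{Nuovo Cimento B} 49 (1979), 173--199.

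\bibitem{CSZ} D. Cao, Y. Su, D. Zhang, Construction of multi-bubble blow-up solutions to the $L^2$-critical half-wave equation, arXiv:2207.13437.

\bibitem{C} X. Chen, Infinite cascades for the cubic nonlinear half-wave equation on the line, arXiv:2609.27813.

\bibitem{CMM} R. C\^ote, Y. Martel, F. Merle, Construction of multi-soliton solutions for the $L^2$-supercritical gKdV and NLS equations, \emph{Rev. Mat. Iberoam.} 27 (2011), 273--302.

\bibitem{FL} R. L. Frank, E. Lenzmann, Uniqueness of non-linear ground states for fractional Laplacians in $\R$, \emph{Acta Math.} 210 (2013), 261--318.

\bibitem{GG} P. G\'erard, S. Grellier, Effective integrable dynamics for a certain nonlinear wave equation, \emph{Anal. PDE} 5 (2012), 1139--1155.

\bibitem{GLPR} P. G\'erard, E. Lenzmann, O. Pocovnicu, P. Rapha\"el, A two-soliton with transient turbulent regime for the cubic half-wave equation on the real line, \emph{Ann. PDE} 4 (2018); arXiv:1611.08482.

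\bibitem{KKP1} T. Kim, S. Kwon, J. Park, Blow-up construction and instability for mass-critical half-wave equation with slightly superthreshold mass, arXiv:2508.07787.

\bibitem{KKP2} T. Kim, S. Kwon, J. Park, A log-log upper bound on blow-up rates for the mass-critical half-wave equation, arXiv:2607.28192.

\bibitem{KLR} J. Krieger, E. Lenzmann, P. Rapha\"el, Nondispersive solutions to the $L^2$-critical half-wave equation, \emph{Arch. Ration. Mech. Anal.} 209 (2013), 61--129.

\bibitem{KMR} J. Krieger, Y. Martel, P. Rapha\"el, Two-soliton solutions to the three-dimensional gravitational Hartree equation, \emph{Comm. Pure Appl. Math.} 62 (2009), 1501--1550.

\bibitem{LW} Y. Lan, Z. Wang, Strongly interacting multi-solitons for generalized Benjamin--Ono equations, arXiv preprint (2022).

\bibitem{MR18} Y. Martel, P. Rapha\"el, Strongly interacting blow up bubbles for the mass critical nonlinear Schr\"odinger equation, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 51 (2018), 701--737.

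\bibitem{M90} F. Merle, Construction of solutions with exactly $k$ blow-up points for the Schr\"odinger equation with critical nonlinearity, \emph{Comm. Math. Phys.} 129 (1990), 223--240.

\bibitem{MR05} F. Merle, P. Rapha\"el, Profiles and quantization of the blow up mass for critical nonlinear Schr\"odinger equation, \emph{Comm. Math. Phys.} 253 (2005), 675--704.

\bibitem{P} J. Park, Finite-time blow-up for the mass-critical half-wave equation with negative energy, arXiv:2607.28194.

\bibitem{Z} Y. Zhao, Construction of strongly interacting two-bubble blow-up solutions for the mass-critical fractional Schr\"odinger equations, arXiv:2612.03095.

\end{thebibliography}

\end{document}
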